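\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\tr{\operatorname{tr}}
\newcommand\iup{\mathrm{i}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Regge symmetries and the simple length spectrum of\\
four-holed spheres and orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all coincidences of unmarked simple length spectra which involve
a hyperbolic sphere $Y$ with four boundary geodesics, cusps or cone points of
angle less than $\pi$. If an orientable surface $X$ has infinitely many simple
lengths, and all but finitely many of them occur on $Y$, then $X$ is isometric
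to $Y$ or to one of at most two Regge transforms of $Y$. It follows that every
four-holed sphere is determined by its simple length spectrum, which answers a
question of McShane and Parlier for these surfaces. For closed orbifolds the
answer is negative, even at every point of certain Teichm\"uller spaces.
We show that the simple length spectrum of these orbifolds still determines
the conformal structure.
\end{abstract}

\section{Introduction}
This paper is about the question whether a hyperbolic surface is determined by
its simple length spectrum, that is, by the unlabelled list of the lengths of
its simple closed geodesics. We settle it for spheres with four boundary
geodesics, cusps or cone points of angle less than $\pi$, which we call
\emph{four-point spheres}.

The question was raised by McShane \& Parlier \cite{McS-P}. If all closed
geodesics are used then the answer is negative, by the examples of Vign\'eras
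\cite{V} and Sunada \cite{Su}. Maungchang \cite{Mau} and Aougab et
al.~\cite{A-L-L-M} show that various examples of Sunada type are generically
told apart by their simple lengths. For one-holed tori see Haas \cite{Ha} and
Buser \& Semmler \cite{Bu-Se}. Baik, Choi \& Kim \cite{B-C-K} prove that a
surface is determined by its simple length spectrum if it lies outside a meagre
subset of Teichm\"uller space. The four-holed sphere is a delicate case, since
McShane \& Parlier found non-isometric pairs whose spectra agree when the four
boundary lengths are ignored.

Such pairs come from a hidden symmetry. The traces of a four-point sphere lie
on Fricke's cubic surface, whose coefficients are invariants of the Weyl group
$W(D_4)$. This is the Okamoto symmetry of the sixth Painlev\'e equation, see
Inaba, Iwasaki \& Saito \cite{I-I-S} and Cantat \& Loray \cite{C-L}.
Boalch \cite{Bo2007} identified it with the Regge symmetry of the
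$6j$-symbols. It changes the boundary data, but not the length of any interior
simple closed geodesic.

Our main result, Theorem \ref{main}, says that there are no other
coincidences. It needs no marking, no multiplicities and no genericity, and it
assumes only an inclusion of spectra, with finitely many exceptions allowed.
We deduce that every four-holed sphere is determined, among all orientable
surfaces of finite type, by its simple length spectrum (Theorem \ref{holed}).
On a closed orbifold there are no boundary lengths to reveal the symmetry. Thus
every orbifold of signature $(0;6,6,6,3)$ has the same simple length spectrum
as one of signature $(0;4,4,4,12)$, and there are also triples of this kind
(Theorem \ref{orb}). Such orbifolds always have the same underlying Riemann
surface, up to complex conjugation (Theorem \ref{conf}). We do not know of
these four statements in the literature. We do not treat pairs of surfaces of
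which neither is a four-point sphere.

The proof uses the fact that length is a norm on $\RR^2$ with exponentially
small corners in the rational directions, as McShane \& Rivin \cite{McS-R}
found for the punctured torus. In the spirit of Birman \& Series \cite{Bi-Se},
this norm is linear up to an exponentially small error on each of polynomially
many cones. We combine this with a determinant argument of the kind used by
Bombieri \& Pila \cite{Bo-Pi} and with Jarn\'{\i}k's bound \cite{J} for convex
lattice polygons. The outcome is that a sequence of lengths produced by Dehn
twists can be recognized inside the unlabelled spectrum.

The contents are as follows. Section 2 recalls trace coordinates and Section 3
the Regge symmetries. Both are essentially known, and we include the short
proofs. In Section 4 we estimate the length norm, and in Section 5 we recognize
twist sequences. Section 6 contains the main theorem and its consequences.
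A computation with the middle convolution, needed only for Theorem \ref{conf},
is given in Appendix A.

\paragraph{Conventions}
A \emph{surface} is a connected, orientable, complete hyperbolic surface of
finite type and finite area. It may have closed boundary geodesics, cusps, and
cone points with angles in $(0,\pi)$. These are called its \emph{ends}, and
$X^\circ$ denotes $X$ without boundary and cone points. Isometries may reverse
orientation.

Simple closed geodesics are embedded and unoriented, and they avoid the cone
points. Those not on the boundary are \emph{interior}. The \emph{simple length
spectrum} is the multiset of the lengths of all simple closed geodesics, and
the \emph{interior spectrum} is that of the interior ones.

A \emph{basis} is an ordered basis of $\ZZ^2$. Quadrants are closed. The letter
$c$ denotes positive constants, not always the same.

\section{Four-point spheres}
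We use the following standard facts, see \cite{D-P} and \cite{T-W-Z} for cone
points. The interior simple closed geodesics of $X$ correspond bijectively to
the isotopy classes of essential non-peripheral simple closed curves in
$X^\circ$, and disjoint curves give disjoint geodesics. A pair of pants with one
boundary geodesic and two further ends exists, and is unique, for any
prescribed lengths and angles.

\subsection{Trace coordinates}
\begin{df}
A \emph{four-point sphere} is a surface $X$ of genus zero with four ends.
A \emph{marking} is an isotopy class of homeomorphisms onto $X^\circ$ from a
fixed sphere $\Sigma$ with four numbered punctures. The parameter $l_j$ of the
$j$-th end is its length for a boundary geodesic, $0$ for a cusp, and $\iup$
times its angle for a cone point. We put $a_j:=2\cosh(l_j/2)$.
\end{df}

So $a=(a_1,a_2,a_3,a_4)$ runs through $(0,\infty)^4$. Put
\begin{equation}\label{ABCD}
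\begin{split}
&A:=a_1a_2+a_3a_4,\qquad B:=a_2a_3+a_1a_4,\qquad C:=a_1a_3+a_2a_4,\\
&D:=a_1^2+a_2^2+a_3^2+a_4^2+a_1a_2a_3a_4-4.
\end{split}
\end{equation}
Note that $A$, $B$, $C$ and $D+4$ are positive.

Let $g_1,\ldots,g_4$, with $g_1g_2g_3g_4=1$, be standard generators of
$\pi_1(\Sigma)$. The interior curves $\gamma_v=\gamma_{-v}$ are labelled as
usual by the primitive vectors $v\in\ZZ^2$, with $(1,0)$, $(0,1)$, $(1,1)$
corresponding to $g_1g_2$, $g_2g_3$, $g_1g_3$. Every element of $GL_2(\ZZ)$ is
induced by a homeomorphism of $\Sigma$. The double transpositions of the
punctures are induced by homeomorphisms which fix every $\gamma_v$. Together
with the identity they form the \emph{Klein group}.

If $\gamma_v$ separates the ends $i,j$ from the ends $k,m$ then put
$A_v:=a_ia_j+a_ka_m$. This depends only on $v$ modulo 2. Let $f(v)$ be half the
length of the geodesic $\gamma_v$ and put
\[
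t(v):=2\cosh f(v),\qquad (x,y,z):=\big(t(1,0),t(0,1),t(1,1)\big).
\]

For a pair of pants the product of the three boundary traces in $SL_2(\RR)$ is
negative. This is classical for geodesic boundary, and it persists by
continuity because the traces do not vanish. Hence the holonomy of $X$ lifts to
$SL_2(\RR)$ in such a way that $\tr g_j=a_j$ and $\tr\gamma_v=-t(v)$. The trace
identities of Fricke (see \cite{Go}) then read
\begin{gather}
x^2+y^2+z^2-xyz+Ax+By+Cz+D=0,\label{cubic}\\
t(w+u)+t(w-u)=t(u)\,t(w)-A_{u+w}\quad\mbox{for every basis $(u,w)$}.\label{rec}
\end{gather}
By a change of marking, \eqref{cubic} holds for every basis $(u,w)$ with
\begin{equation}\label{remark}
(x,y,z)=\big(t(u),t(w),t(u+w)\big),\qquad (A,B,C)=(A_u,A_w,A_{u+w}).
\end{equation}
By \eqref{rec} the function $t$ is determined by $x,y,z,A,B,C$.

\subsection{Twist sequences}
\begin{lm}\label{twist}
Let $(u,w)$ be a basis and use the notation \eqref{remark}. There are positive
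numbers $P=P(u,w)$ and $Q=Q(u,w)$ such that
\begin{equation}\label{seq}
t(w+nu)=Pe^{nf(u)}+Qe^{-nf(u)}+R_n\qquad(n\in\ZZ),
\end{equation}
where $R_n$ has period $2$ and
\begin{gather}
R(u,w):=R_0=\frac{2B+xC}{x^2-4}\,,\qquad R_1=\frac{2C+xB}{x^2-4}\,,\label{R}\\
PQ=1+\frac{Ax+D+4}{x^2-4}+\frac{B^2+C^2+xBC}{(x^2-4)^2}>1.\label{PQ}
\end{gather}
\end{lm}
\begin{proof}
By \eqref{rec} the numbers $t(w+nu)$ satisfy a linear recurrence with the
periodic solution $R_n$. This gives \eqref{seq} with real $P,Q$. If we
substitute
\begin{equation}\label{yz}
y=P+Q+R_0,\qquad z=Pe^{f(u)}+Qe^{-f(u)}+R_1
\end{equation}
in \eqref{cubic} then we get \eqref{PQ}. So $P$ and $Q$ have the same sign,
which is positive because $t$ is positive.
\end{proof}

The next proposition goes back to Fricke, see \cite{Go} and, for cone points,
\cite{N-N}.

\begin{prop}\label{fricke}
Let $a\in(0,\infty)^4$. The coordinates $(x,y,z)$ give a bijection from the
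marked four-point spheres with data $a$ onto the solutions of \eqref{cubic}
with $x>2$ and $y,z>0$.
\end{prop}
\begin{proof}
Fix $x>2$. The marked surfaces with this $x$ are obtained by gluing two fixed
pairs of pants with an arbitrary twist $\tau\in\RR$. The traces $a_j,x,y,z$
determine the holonomy up to conjugation. This determines $\tau$, since both
pants groups are irreducible. So the map is injective.

By \eqref{yz} and \eqref{PQ} the solutions $(y,z)$ of \eqref{cubic} form a
hyperbola with branches $P>0$ and $P<0$. It does not meet the boundary of the
positive quadrant, where the left-hand side of \eqref{cubic} is positive. Hence
the solutions with $y,z>0$ form the branch $P>0$. Now $P$ depends continuously
on $\tau$, and a full Dehn twist multiplies it by $e^{\pm2f(1,0)}$. So $P$ takes
all positive values.
\end{proof}

\section{The Regge symmetries}
Define maps $\sigma_\pm$ on the parameters by
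\begin{equation}\label{regge}
\sigma_+\colon l_j\mapsto\tfrac12(l_1+l_2+l_3+l_4)-l_j,\qquad
\sigma_-(l_1,l_2,l_3,l_4):=\sigma_+(l_1,l_2,l_3,-l_4).
\end{equation}
They become permutations in terms of
\[
b_1,b_2:=2\cosh\tfrac12(l_1\pm l_2),\qquad
b_3,b_4:=2\cosh\tfrac12(l_3\pm l_4),
\]
as shown in Table \ref{tab}.

\begin{table}[h]
\begin{center}
\begin{tabular}{||c||c|c||c|c||}
\hline
id&$b_1$&$b_2$&$b_3$&$b_4$\\ \hline
$\sigma_+$&$b_3$&$b_2$&$b_1$&$b_4$\\ \hline
$\sigma_-$&$b_4$&$b_2$&$b_1$&$b_3$\\ \hline
\end{tabular}
\end{center}
\caption{The three ways to split $b_1,b_2,b_3,b_4$ into two pairs.}
\label{tab}
\end{table}

We have $b_1+b_2=a_1a_2$ and $b_1b_2=a_1^2+a_2^2-4$, and similarly for
$b_3,b_4$. Comparison of coefficients now gives the polynomial identity
\begin{equation}\label{quartic}
(x^2-4)(x^2+Ax+D)+B^2+C^2+xBC=\prod_{j=1}^4(x+b_j).
\end{equation}

\begin{lm}\label{inv}
The maps $\sigma_\pm$ preserve $A,B,C,D$.
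\end{lm}
\begin{proof}
It is enough to consider $\sigma_+$. It preserves $A=b_1+b_2+b_3+b_4$. Since it
commutes with the permutations of the $l_j$, it also preserves $B$ and $C$. Then
it preserves $D$ by \eqref{quartic}.
\end{proof}

\begin{df}
Let $Y$ be a marked four-point sphere. Suppose that each entry of
$\sigma_\pm(l)$ is real or lies in $\iup(-\pi,\pi)$. The \emph{Regge transform}
$\sigma_\pm(Y)$ is the marked four-point sphere which has these parameters, up
to signs, and the same $(x,y,z)$ as $Y$.
\end{df}

It exists by Lemma \ref{inv} and Proposition \ref{fricke}, and by \eqref{rec}
it has the same function $t$ as $Y$. The converse is a real form of the known
description of the fibres of the map \eqref{ABCD}, compare \cite{C-L}.

\begin{lm}\label{fibre}
Let $X$ and $Y$ be marked four-point spheres with the same $x,y,z,A,B,C,D$.
After the marking of $X$ is changed by an element of the Klein group, $X$ equals
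$Y$, $\sigma_+(Y)$ or $\sigma_-(Y)$.
\end{lm}
\begin{proof}
Denote the data of $X$ by $a'_j,b'_j$ and the parameters of $Y$ by $l$. By
\eqref{quartic} the $b_j'$ are a permutation of the $b_j$. By Table \ref{tab} we
can choose $l''$ among $l,\sigma_+(l),\sigma_-(l)$, and apply $(13)(24)$ to $a'$
if necessary, so that
\[
\{b_1',b_2'\}=\{b_1'',b_2''\},\qquad\{b_3',b_4'\}=\{b_3'',b_4''\}.
\]
Since $(a_1\pm a_2)^2=(b_1\pm2)(b_2\pm2)$, we get
$\{a_1'',a_2''\}=\pm\{a_1',a_2'\}$. Both numbers $l_1''\pm l_2''$ are of the form
$\pm l_i\pm l_j$, so their imaginary parts lie in $(-2\pi,2\pi)$. Hence $l_1''$
or $l_2''$ has imaginary part in $(-\pi,\pi)$, and $a_1''$ or $a_2''$ has positive
real part. So the sign is plus. Similarly $\{a_3'',a_4''\}=\{a_3',a_4'\}$.
Finally,
\begin{equation}\label{BC}
B-C=(a_1-a_2)(a_4-a_3)
\end{equation}
has the same value for $a'$ and $a''$. Therefore $a''$ is $a'$ or its image under
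$(12)(34)$. Now apply Proposition \ref{fricke}.
\end{proof}

\section{The length norm}
In this section we fix a marked four-point sphere. All constants depend only on
this surface.

\begin{lm}\label{norm}
The function $f$ is the restriction of a norm on $\RR^2$. For a basis $(u,w)$
and $s\in\RR$ this norm satisfies
\begin{equation}\label{support}
f(w+su)\ge\log P+sf(u),\qquad f(-w+su)\ge\log Q+sf(u).
\end{equation}
\end{lm}
\begin{proof}
In the notation \eqref{remark} we have $z^2-xyz+x^2+y^2-4<0$ by \eqref{cubic}.
The roots of this polynomial in $z$ are $2\cosh(f(u)\pm f(w))$. Hence
\begin{equation}\label{strict}
f(u+w)<f(u)+f(w)\quad\mbox{for every basis $(u,w)$}.
\end{equation}
So $f(\pm w+nu)-nf(u)$ decreases with $n\in\ZZ$. By \eqref{seq} its limit is
$\log P$ or $\log Q$, respectively. This proves \eqref{support} for $s\in\ZZ$.

Consider a subdivision of $\RR^2$ into cones spanned by bases, and interpolate
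$f$ linearly on each cone. The two neighbours of a generator $u$ have the form
$w$ and $-w+mu$ with $m\in\ZZ$. By \eqref{support} and \eqref{PQ},
$f(w)+f(-w+mu)>mf(u)$. So the interpolating function is convex. Any finite set
of primitive vectors occurs among the generators of such a subdivision.
Therefore the homogeneous extension of $f$ to $\mathbb{Q}^2$ is subadditive, and
it extends to a seminorm on $\RR^2$. A degenerate seminorm is the absolute value
of a linear form, and it would violate \eqref{strict} for $(u,w)$ or $(u,-w)$.
So $f$ is a norm.

For real $s$, \eqref{support} follows from
$f(\pm w+su)\ge f(\pm w+nu)-(n-s)f(u)$ with an integer $n\ge s$.
\end{proof}

It follows that $t$ is bounded away from 2 and that all multiplicities are
finite. By \eqref{R} and \eqref{PQ} we have, uniformly over all bases $(u,w)$,
\begin{equation}\label{size}
\log PQ\asymp e^{-f(u)},\qquad
\log R(u,w)=\log A_{u+w}-f(u)+O\big(e^{-f(u)}\big).
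\end{equation}
In particular $PQ$ and $R(u,w)$ are bounded.

The next two lemmas bound the deviation of $f$ from linearity, first from above
and then from below.

\begin{lm}\label{flat}
Let $(v,w)$ be a basis contained in one quadrant. For $i,j\ge0$,
\[
0\le if(v)+jf(w)-f(iv+jw)=O\big((i+j)\,e^{-f(v+w)/2}\big).
\]
\end{lm}
\begin{proof}
We may assume that $f(w)\ge f(v)$. Let $P,Q,R$ belong to the basis $(v,w)$. The
Euclidean distance from $w$ to the line $\RR v$ is at most 1, and the nearest
point is $\kappa v$ with $\kappa\ge0$. Hence $f(w+nv)=(\kappa+n)f(v)+O(1)$ for
$n\ge0$. Taking $n=0$ and $n\to\infty$ we find $\log P=f(w)+O(1)$. By
\eqref{support},
\[
\delta:=f(v)+f(w)-f(v+w)\le f(w)-\log P\le\log\frac{t(w)}P\le\frac{Q+R}P
=O\big(e^{-f(w)}\big).
\]
Here $f(w)\ge\frac12f(v+w)$. If $i\ge j$ then
\[
f(iv+jw)\ge if(v+w)-(i-j)f(w)=if(v)+jf(w)-i\delta,
\]
and the case $j\ge i$ is similar.
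\end{proof}

\begin{lm}\label{corner}
Let a primitive vector $u$ and $\xi,\eta\in\RR^2$ lie in one quadrant. Suppose
that $\det(u,\xi)\ge d$ and $\det(u,\eta)\le-d$, where $d>0$. Then
\[
f(\xi)+f(\eta)-f(\xi+\eta)\ge c\,d\,e^{-f(u)}.
\]
\end{lm}
\begin{proof}
Choose $w\in\ZZ^2$ with $\det(u,w)=1$. Multiplying $\xi$ and $\eta$ by factors in
$(0,1]$ we obtain vectors $\xi_0=d(w+su)$ and $\eta_0=d(-w+s'u)$. Their sum lies
in the quadrant, so $s+s'\ge0$. By \eqref{support},
\[
f(\xi_0)+f(\eta_0)\ge d\log PQ+f(\xi_0+\eta_0).
\]
Add $f(\xi-\xi_0)+f(\eta-\eta_0)$ to both sides, and use the triangle inequality
and \eqref{size}.
\end{proof}

\section{Recognizing twist sequences in the spectrum}
Let $Y$ be a marked four-point sphere, with functions $t$ and $f$. In this
section $\mu,p>0$ and $q,r\in\RR$ are given, and we suppose that
\begin{equation}\label{hyp}
y_n:=pe^{n\mu}+qe^{-n\mu}+r\quad
\mbox{is a value of $t$ for all large integers $n$}.
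\end{equation}
Choose primitive vectors $\beta_n$ with $t(\beta_n)=y_n$. Then
\begin{equation}\label{lin}
f(\beta_n)=n\mu+\log p+O(e^{-n\mu}).
\end{equation}
Let $N$ be large and put $I:=[N,\frac54N]\cap\ZZ$. The $\beta_n$ with $n\in I$ are
distinct and of size $O(N)$. Unless otherwise said, constants may now also
depend on $\mu,p,q,r$.

Call a subset of $I$ \emph{aligned} if there are a basis $(u,w)$ and
$n_0,\kappa\in\RR$ such that every $n$ in the subset satisfies
\begin{equation}\label{aligned}
\beta_n=w+2ju,\qquad n=n_0+\kappa j\qquad\mbox{for some $j\in\ZZ$}.
\end{equation}
Sets with one element are aligned.

\begin{lm}\label{cover}
The set $I$ is a union of $O(N^{13/15})$ aligned sets.
\end{lm}
\begin{proof}
By a \emph{Farey cone} we mean a cone obtained from a quadrant by repeatedly
splitting the cone spanned by a basis $(v,w)$ along $v+w$. Start with the four
quadrants and split as long as $|v+w|\le N^{1/10}$. Each splitting uses a new
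lattice vector, so we end with $O(N^{1/5})$ cones. Fix one of them, and let $I'$
be the set of $n\in I$ for which $\beta_n$ lies in it. It suffices to cover $I'$
by $O(N^{2/3})$ aligned sets.

\smallskip\noindent
\emph{Step 1: on $I'$ the number $n$ is an affine function of $\beta_n$.}
By Lemma \ref{flat} and \eqref{lin} there is a linear form $\phi$ with
\[
\phi(\beta_n)=n\mu+\log p+O\big(N\exp(-cN^{1/10})\big)\qquad(n\in I').
\]
The affine dependences among the $\beta_n$ are spanned by relations
$\sum m_i\beta_{n_i}=0$, $\sum m_i=0$, with at most four terms. By Cramer's rule
we can take the $m_i$ to be integers of size $O(N^2)$. For such a relation the
integer $\sum m_in_i$ is $O\big(N^3\exp(-cN^{1/10})\big)$, so it is zero. This
proves the claim.

\smallskip\noindent
\emph{Step 2: a triangulation.}
The convex hull of $\{\beta_n\mid n\in I'\}$ is a lattice polygon, possibly
degenerate, of perimeter $O(N)$. Its edge vectors are distinct, and $m$ distinct
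nonzero lattice vectors have total length at least $cm^{3/2}$. So it has
$O(N^{2/3})$ vertices. Triangulate it without new vertices. This divides it into
$O(N^{2/3})$ vertices, open edges and open triangles. Each vertex accounts for
one element of $I'$. We show that an open edge or triangle $\Delta$ accounts for
at most four aligned sets.

\smallskip\noindent
\emph{Step 3: if $\Delta$ contains some $\beta_n$ then it spans a thin sector.}
Let $\beta_{n_i}$ be the vertices of $\Delta$ and write
$\beta_n=\sum\omega_i\beta_{n_i}$ with $\sum\omega_i=1$. Since these are lattice
points, $\omega_i\ge cN^{-2}$. By Step 1 we have $n=\sum\omega_in_i$. So
\eqref{lin} gives
\begin{equation}\label{defect}
\sum\omega_if(\beta_{n_i})-f(\beta_n)=O(e^{-N\mu}).
\end{equation}
The sector $S$ spanned by $\Delta$ has nonempty interior, because the vertices
are distinct primitive vectors in one quadrant. Let $(v,w)$ span the smallest
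Farey cone containing $S$. Then $v+w$ lies in the interior of $S$. So two of the
vertices, say $\beta_{n_1}$ and $\beta_{n_2}$, lie strictly on opposite sides of
$v+w$. By the triangle inequality and Lemma \ref{corner}, applied to
$\omega_1\beta_{n_1}$ and $\omega_2\beta_{n_2}$, the left-hand side of
\eqref{defect} is at least $cN^{-2}e^{-f(v+w)}$. Hence
\[
f(v+w)\ge N\mu-O(\log N).
\]

\noindent
\emph{Step 4.}
Every $\beta_m$ in $\Delta$ has the form $iv+jw$ with integers $0\le i,j=O(N)$.
If $i,j\ge2$ then Lemma \ref{flat} gives
\[
f(\beta_m)\ge2f(v+w)-O(1)\ge2N\mu-O(\log N),
\]
whereas $f(\beta_m)\le\frac54N\mu+O(1)$. Since $\beta_m$ is primitive, it follows
that $i=1$ or $j=1$. So $\beta_m$ lies in one of the four progressions
\[
w+2\ZZ v,\qquad w+v+2\ZZ v,\qquad v+2\ZZ w,\qquad v+w+2\ZZ w.
\]
By Step 1 each of these gives an aligned subset of $I'$.
\end{proof}

\begin{prop}\label{recog}
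Assume \eqref{hyp}. Then $r>0$, and there are a basis $(u,w)$ and an integer $n$
with
\begin{equation}\label{match}
P(u,w)=pe^{n\mu},\qquad Q(u,w)=qe^{-n\mu},\qquad R(u,w)=r.
\end{equation}
The basis can be chosen such that
\begin{equation}\label{comm}
k\mu=2k'f(u)\quad\mbox{for positive integers $k,k'$ with }
k\le K(1+|\log r|)^2,
\end{equation}
where $K$ depends only on $Y$.
\end{prop}
\begin{proof}
Consider an aligned set with at least five elements. By \eqref{seq} and
\eqref{aligned} the equation
\[
pe^{(n_0+\kappa j)\mu}+qe^{-(n_0+\kappa j)\mu}+r
=P(u,w)e^{2jf(u)}+Q(u,w)e^{-2jf(u)}+R(u,w)
\]
has at least five solutions $j$, and $\kappa\ne0$. A nonzero real linear
combination of at most five real exponential functions has at most four real
zeros. So the equation holds identically in $j$. Replacing $u$ by $-u$ if
necessary, we may assume that $\kappa>0$. Then the two sides agree term by term.
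Thus every $n$ in the set satisfies \eqref{match} with the basis $(u,\beta_n)$.

By Lemma \ref{cover} this applies to all but $O(N^{13/15})$ elements of $I$, hence
to at least $N/5$ of them. In particular $r>0$.

By \eqref{size} every $u$ occurring in \eqref{match} has $f(u)\le|\log r|+O(1)$.
So the number $M$ of such $u$ is $O\big((1+|\log r|)^2\big)$, with constants
depending only on $Y$. For given $u$ the possible $w$ form four classes modulo
$2\ZZ u$. Hence one $u$ and one class serve for at least $N/(20M)$ elements of
$I$. For large $N$ two of these elements differ by some $k\le10M$. Now
\eqref{comm} follows from $P(u,w+2ju)=P(u,w)e^{2jf(u)}$.
\end{proof}

\section{Surfaces with the same simple lengths}
\subsection{The classification}
\begin{theorem}\label{main}
Let $Y$ be a marked four-point sphere, and let $X$ be any surface which has an
interior simple closed geodesic. The following are equivalent.\\
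\textup{\textbf{(a)}} With finitely many exceptions, every number in the
interior spectrum of $X$ occurs in the interior spectrum of $Y$.\\
\textup{\textbf{(b)}} $X$ and $Y$ have the same interior spectrum, with
multiplicities.\\
\textup{\textbf{(c)}} $X$ is isometric to $Y$, $\sigma_+(Y)$ or $\sigma_-(Y)$.
\end{theorem}
\begin{proof}
We saw in Section 3 that (c) implies (b), and clearly (b) implies (a). Now
assume (a).

\smallskip\noindent
\emph{Case 1: $X$ is a four-point sphere.}
Mark $X$, and distinguish the data of the two surfaces by indices $X$ and $Y$.
Constants depend on $X$ and $Y$ only. Complete a primitive vector $v$ to a basis
$(v,w)$ and put $F:=f_X(v)$. By Lemma \ref{twist} the sequence $t_X(w+2nv)$
satisfies \eqref{hyp} with $\mu=2F$ and $r=R_X(v,w)$. Apply Proposition
\ref{recog}, and replace $w$ by $w+2nv$ for the $n$ which it gives. We obtain a
basis $(v',w')$ and positive integers $k,k'$ with
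\begin{equation}\label{same}
(P_X,Q_X,R_X)(v,w)=(P_Y,Q_Y,R_Y)(v',w'),\qquad kF=k'f_Y(v').
\end{equation}
We fix such a choice for every $v$. By \eqref{size},
\[
f_Y(v')=F+\epsilon(v)+O(e^{-F}),\qquad
\epsilon(v):=\log\big(A^Y_{v'+w'}/A^X_{v+w}\big).
\]
The function $\epsilon$ takes at most nine values. By \eqref{comm} and
\eqref{size} we have $k,k'=O(F^2)$, and
\begin{equation}\label{kk}
(k-k')F=k'\epsilon(v)+O(F^2e^{-F}).
\end{equation}
For large $F$ this leaves two possibilities.
\begin{itemize}
\item
If $\epsilon(v)=0$ then $k=k'$, so $f_Y(v')=f_X(v)$.
\item
If $\epsilon(v)\ne0$ then $k\ne k'$, so $F/\epsilon(v)$ lies within
$O(F^2e^{-F})$ of a rational number with denominator $O(F^2)$.
\end{itemize}

We claim that the first possibility occurs for infinitely many $v$. Suppose
not. Take a large integer $J$ and consider the nineteen vectors $v_j:=(2j+1,2)$
with $J\le j\le J+18$. For three of them, with indices $j_1<j_2<j_3$, the function
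$\epsilon$ has the same value $\epsilon_0\ne0$. Put $\nu:=f_X(1,0)$ and
\[
E:=(j_3-j_2)f_X(v_{j_1})+(j_2-j_1)f_X(v_{j_3})-(j_3-j_1)f_X(v_{j_2}).
\]
The same combination of the vectors themselves is zero. They lie in the cone
spanned by $(1,0)$ and $(J,1)$, and the vector $(j_1+1,1)$ lies strictly between
$v_{j_1}$ and $v_{j_3}$. So Lemmas \ref{flat} and \ref{corner} give
\begin{equation}\label{E}
c\,e^{-J\nu}\le E=O(e^{-J\nu/2}).
\end{equation}
On the other hand $f_X(v_j)=2J\nu+O(1)$. Hence $E/\epsilon_0$ lies within
$O(J^2e^{-2J\nu})$ of a rational number with denominator $O(J^6)$. If this number
is zero then the lower bound in \eqref{E} fails, and otherwise the upper bound
fails. This proves the claim.

Pass to an infinite set of $v$ with $f_Y(v')=f_X(v)$ on which the triples
\[
(A,B,C):=(A^X_v,A^X_w,A^X_{v+w}),\qquad
(A',B',C'):=(A^Y_{v'},A^Y_{w'},A^Y_{v'+w'})
\]
are constant. On this set $x=t_X(v)=t_Y(v')$ takes infinitely many values. By
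\eqref{same} and \eqref{R} we have $2B+xC=2B'+xC'$, so $B=B'$ and $C=C'$. Then
\eqref{PQ} gives $Ax+D_X=A'x+D_Y$, so $A=A'$ and $D_X=D_Y$. By \eqref{yz},
$t_X(w)=t_Y(w')$ and $t_X(v+w)=t_Y(v'+w')$.

Take one such $v$, and change the marking of $X$ so that $(v,w)$ becomes
$(v',w')$. Then $X$ and $Y$ have the same coefficients \eqref{ABCD} and, by
\eqref{rec}, the same function $t$. So (c) follows from Lemma \ref{fibre}.

\smallskip\noindent
\emph{Case 2: $X$ is a torus with one end.}
Let $g,h\in SL_2(\RR)$ represent two simple closed geodesics which meet once,
and let $g$ have eigenvalues $e^{\pm\mu}$ with $\mu>0$. Then $g^nh$ represents an
interior simple closed geodesic, and $\tr(g^nh)=pe^{n\mu}+qe^{-n\mu}$. These traces
exceed 2 in absolute value, so $p\ne0$, and we may assume that $p>0$. Thus
\eqref{hyp} holds with $r=0$, which contradicts Proposition \ref{recog}.

\smallskip\noindent
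\emph{Case 3: a pants decomposition of $X$ has at least two interior curves.}
Let $\gamma$ be an interior simple closed geodesic, and extend it to a pants
decomposition. Some pair of pants adjacent to $\gamma$ is also adjacent to
another interior curve $\gamma'$ of the decomposition. Cut along all curves
except $\gamma'$. The piece containing $\gamma'$ is a four-point sphere or a torus
with one end. It satisfies (a), and it has a copy of $\gamma$ on its boundary. By
Cases 1 and 2 it is isometric to one of at most three fixed surfaces. So the
length of $\gamma$ is bounded. This is absurd, since Dehn twists produce
arbitrarily long simple closed geodesics.
\end{proof}

\subsection{Four-holed spheres}
\begin{theorem}\label{holed}
Let $Y$ be a sphere with four ends, each a boundary geodesic or a cusp. Every
surface with the same simple length spectrum as $Y$ is isometric to $Y$.
\end{theorem}
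\begin{proof}
Such a surface $X$ satisfies (a) of Theorem \ref{main}. So we may assume that
$X=\sigma_\pm(Y)$. Then $X$ has no cone points, and the interior spectra agree.
Since all multiplicities are finite, the multisets of boundary lengths agree as
well. Hence the quadruple $a'$ of $X$ is a permutation of the quadruple $a$ of
$Y$, and both give the same $(A,B,C)$.

The group $S_4$ permutes $A,B,C$ through a homomorphism onto $S_3$, whose kernel
is the Klein group. The stabilizer of $(A,B,C)$ in $S_3$ is generated by
transpositions of equal entries. If $B=C$ then $a_1=a_2$ or $a_3=a_4$ by
\eqref{BC}, so the transposition of $B$ and $C$ is induced by a permutation which
fixes $a$. The same holds for the other two transpositions. Therefore $a'$ is the
image of $a$ under an element of the Klein group. By Proposition \ref{fricke},
$X$ is isometric to $Y$.
\end{proof}

\begin{remark}
Theorem \ref{holed} becomes false if multiplicities are ignored. Take
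$l=(L,L,L,5L)$, so that $\sigma_+(l)=(3L,3L,3L,-L)$, and take $x=2\cosh(3L/2)$.
By the proof of Proposition \ref{fricke}, $y$ can have any value
$\ge R_0+2\sqrt{PQ}$. By \eqref{R} and \eqref{PQ} this bound is $O(e^{3L/2})$ as
$L\to\infty$. So for large $L$ we can take $y=2\cosh(5L/2)$. Then $3L$ and $5L$ are
interior lengths. The non-isometric surfaces $Y$ and $\sigma_+(Y)$ therefore have
the same set of simple lengths, boundary lengths included.
\end{remark}

\subsection{Orbifolds}
An orbifold of signature $(0;e_1,e_2,e_3,e_4)$, with
$e_j\in\{3,4,\ldots,\infty\}$, is a four-point sphere with $l_j=2\pi\iup/e_j$. Its
simple length spectrum is its interior spectrum, so Theorem \ref{main} lists all
coincidences. Here are some which occur.

\begin{theorem}\label{orb}
\textup{\textbf{(a)}} Let $k\ge1$. Every orbifold of signature $(0;6k,6k,6k,3k)$
has the same simple length spectrum as an orbifold of signature
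$(0;4k,4k,4k,12k)$.\\
\textup{\textbf{(b)}} If $5$ divides $k$ then a third orbifold has this
spectrum. It has signature $(0;12k,12k,12k,12k/5)$, and its area is larger.\\
\textup{\textbf{(c)}} Let $k\ge3$. Every orbifold of signature $(0;2k,2k,2k,2k)$
has the same simple length spectrum as a non-compact orbifold, of signature
$(0;\infty,\infty,\infty,k)$.
\end{theorem}
\begin{proof}
For (a) and (b) measure the angles in units of $2\pi/(12k)$, and note that
\[
\sigma_+(2,2,2,4)=(3,3,3,1),\qquad\sigma_-(2,2,2,4)=(-1,-1,-1,5).
\]
The area is $4\pi$ minus the sum of the angles. For (c) use units of $\pi/k$ and
$\sigma_-(1,1,1,1)=(0,0,0,2)$.
\end{proof}

\begin{remark}
So the generic rigidity of \cite{B-C-K} does not extend to closed orbifolds.
This is not an effect of our convention that simple geodesics avoid the cone
points. For even $k$ all orders in Theorem \ref{orb} are even, and a geodesic
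which hits a cone point of even order returns along itself.
\end{remark}

\subsection{The conformal structure}
The spectrum of these orbifolds determines neither the orders, nor the area,
nor compactness. It does determine the position of the four points. Related
transformations of the uniformizing equations of some arithmetic groups were
computed by Reiter \cite{Re}.

\begin{theorem}\label{conf}
Let $X$ and $Y$ be orbifolds as in the previous subsection, with the same simple
length spectrum. Then the four-punctured spheres $X^\circ$ and $Y^\circ$ are
conformally or anticonformally equivalent.
\end{theorem}

We need Katz's middle convolution $MC_\chi$ of local systems on $\CC$ minus a
finite set. We use the following fact, see Dettweiler \& Sabbah \cite{D-S}. Let
$|\chi|=1$ and $\chi\ne1$. If a local system underlies a polarizable complex
variation of Hodge structure, and the eigenvalues of its local monodromies have
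absolute value 1, then its image under $MC_\chi$ also underlies such a variation.

\begin{proof}[Proof of Theorem \ref{conf}]
By Theorem \ref{main} we may assume that $Y=\sigma_\pm(X)$. So the parameters of
$X$ and $Y$ are, up to signs, $2\pi\iup\theta_j$ and $2\pi\iup(s-\theta_j)$, where
$|\theta_j|<\frac12$ and $s=\frac12\sum\theta_j$. If $s=0$ then $X=Y$. Otherwise
$\chi:=e^{-2\pi\iup s}\ne1$.

Identify $X^\circ$ with $\CC$ minus three points. The developing map of $X$ is the
period map of a polarized variation of Hodge structure on its holonomy local
system. Tensoring with a unitary character preserves the existence of such a
variation. Hence, by Lemma \ref{mc}, the holonomy $\rho$ of $Y$ also underlies
one, when it is regarded as a local system on $X^\circ$.

The $\rho$-invariant Hermitian form is unique up to a real factor, and it is
indefinite. So the Hodge filtration contains a holomorphic line bundle on which
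this form is definite. We get a $\rho$-equivariant holomorphic map from the
universal cover of $X^\circ$ to the upper or the lower half-plane. It is not
constant, because $\rho$ is irreducible. The image of $\rho$ is the lattice which
uniformizes $Y$, so the map descends to a holomorphic map $\psi$ from $X^\circ$ to
$Y$ or to its mirror image. By Picard's theorem, applied on a torsion-free finite
cover of $Y$, it extends to a map of Riemann spheres.

Let $Y$ have signature $(0;e_1,e_2,e_3,e_4)$. A loop around the $j$-th puncture
of $X^\circ$ is sent to the $j$-th elliptic or parabolic generator. So this
puncture is mapped to the $j$-th end of $Y$, with some local degree $m_j\ge1$. On
$X^\circ$ the map $\psi$ lifts locally to the half-plane. There it omits the cusps,
and over a cone point of order $e_j$ its local degree is a multiple of $e_j$. The
Riemann--Hurwitz formula gives
\[
\deg\psi\cdot\Big(2-\sum_j\frac1{e_j}\Big)\le2-\sum_j\frac{m_j}{e_j}\,.
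\]
Hence $\deg\psi=1$.
\end{proof}

\appendix
\section{The Regge symmetry as a middle convolution}
The following lemma is known from the theory of the sixth Painlev\'e equation.
We verify it in our normalization, by the method of Boalch \cite{Bo2005}.

\begin{lm}\label{mc}
In the notation of the proof of Theorem \ref{conf}, let $g_1,g_2,g_3$ be the
holonomy of $X$. Put $h_j:=e^{\pi\iup\theta_j}g_j$ and
$(h_1',h_2',h_3'):=MC_\chi(h_1,h_2,h_3)$. Then the matrices
$g_j':=e^{\pi\iup(s-\theta_j)}h_j'$ are, up to simultaneous conjugation, the
holonomy of $Y$.
\end{lm}
\begin{proof}
We use the description of $MC_\chi$ by Dettweiler \& Reiter \cite{D-R}. Let $H_k$
be the operator on $(\CC^2)^3$ which changes only the $k$-th component $v_k$, and
replaces it by
\[
\chi\sum_{j<k}(h_j-1)v_j+\chi h_kv_k+\sum_{j>k}(h_j-1)v_j.
\]
Then $h_k'$ is the operator induced by $H_k$ modulo
$\mathcal K\oplus\mathcal L$. Here $\mathcal K=\bigoplus_j\ker(h_j-1)$, and
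$\mathcal L$ is the common fixed space of the $H_k$, which is isomorphic to
$\ker(\chi h_1h_2h_3-1)$. The matrix $h_1h_2h_3$ is not scalar and has eigenvalues
$\chi^{-1}$ and $\chi^{-1}e^{-2\pi\iup\theta_4}$. So $\dim\mathcal L=1$.

Each $h_j-1$ has rank one, say $h_j=1+u_j\otimes\phi_j$. Put $G_{kj}:=\phi_k(u_j)$,
so that $1+G_{kk}=e^{2\pi\iup\theta_k}$. Modulo $\mathcal K$ we have coordinates
$\xi_j=\phi_j(v_j)$, and $H_k$ replaces $\xi_k$ by
\[
\chi\sum_{j<k}G_{kj}\xi_j+\chi(1+G_{kk})\xi_k+\sum_{j>k}G_{kj}\xi_j.
\]
Dividing out the fixed line, we see that $h_k'$ has eigenvalues $1$ and
$\chi e^{2\pi\iup\theta_k}$, and that for $j\ne k$
\[
\tr h_j'h_k'=\chi\,(2+G_{jj}+G_{kk}+G_{jk}G_{kj})=\chi\tr h_jh_k.
\]
In the coordinates $\xi_j$ we have $H_1H_2H_3=\chi(1-U)^{-1}(1+G-U)$, where $U$ is
the strictly upper triangular part of $G$. If $\chi$ is replaced by 1 then the
map $\xi\mapsto\sum\xi_ju_j$ intertwines $H_k$ with $h_k$. This map is onto by
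irreducibility, and its kernel is fixed. So $(1-U)^{-1}(1+G-U)$ has the
eigenvalue 1 together with those of $h_1h_2h_3$. Hence $h_1'h_2'h_3'$ has
eigenvalues $\chi$ and $e^{-2\pi\iup\theta_4}$.

Altogether $\det g_j'=1$ and
\[
\tr g_j'=2\cos\pi(s-\theta_j),\qquad\tr g_j'g_k'=\tr g_jg_k,\qquad
\tr g_1'g_2'g_3'=2\cos\pi(s-\theta_4).
\]
These seven traces are those of the holonomy of $Y$. They determine an
irreducible triple in $SL_2(\CC)$ up to conjugation, see \cite{Go}.
\end{proof}

\end{document}
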